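\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{MAIN}{Theorem}
\renewcommand{\theMAIN}{\Alph{MAIN}}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\newcommand{\Autf}{\Aut_{\mathrm{fin}}}
\newcommand{\G}{\Gamma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

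\title{A Short Proof of the Classification of Coarsely Bounded\\ Pure Mapping Class Groups of Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domat, Hoganson and Kwak determined which locally finite, infinite graphs have a coarsely bounded pure mapping class group. We give a short proof of their theorem. In infinite rank, all of the bounded cases follow from one lemma on free groups and one computation, which verifies Rosendal's criterion with uniform constants. All of the unbounded cases of infinite rank are detected by a single length function, defined using compactly supported cohomology.
\end{abstract}

\section{Introduction}

The group $\Out(F_n)$ consists of the homotopy equivalences of a finite graph of rank $n$, taken up to homotopy. Algom-Kfir--Bestvina extended this picture to infinite graphs, in analogy with mapping class groups of infinite-type surfaces.

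\begin{DEF}[\cite{AB}]
For a connected, locally finite graph $\G$, the \textbf{mapping class group} $\Map(\G)$ consists of the proper homotopy classes of proper homotopy equivalences $\G\to\G$. The classes that fix every end form the \textbf{pure mapping class group} $\PMap(\G)$.
\end{DEF}

These groups are Polish, so Rosendal's theory \cite{Ros} gives them a large-scale geometry. The first question is whether that geometry is trivial, that is, whether the group is \emph{coarsely bounded} (CB). Mann--Rafi \cite{MR} studied this question for surfaces, and Domat--Hoganson--Kwak \cite{DHK} answered it for $\PMap(\G)$. Write $E(\G)$ for the space of ends and $E_\ell(\G)$ for the ends accumulated by loops.

\begin{MAIN}[{\cite[Theorem A]{DHK}}]\label{thm:A}
For a connected, locally finite, infinite graph $\G$, the group $\PMap(\G)$ is CB in exactly the following cases:
\begin{enumerate}[(1)]
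\item $\G$ is a tree;
\item $\G$ has rank one and a single end;
\item $E_\ell(\G)$ is a single point and $E(\G)\setminus E_\ell(\G)$ is discrete.
\end{enumerate}
\end{MAIN}

The original proof occupies Sections 3--7 of \cite{DHK}, and we know of no other. Our goal is a short proof of the whole statement. From the theory of infinite graphs we quote only their classification and the description of the topology on $\Map(\G)$. We do not revisit the results of \cite{DHK} on local coarse boundedness and asymptotic dimension.

In case (3) the argument gives an explicit decomposition.

\begin{MAIN}\label{thm:B}
Let $\G$ be as in case (3). For every neighborhood $\cV$ of the identity in $\PMap(\G)$ there are $\sigma,\tau\in\PMap(\G)$ such that
\[
\PMap(\G)=\cV\,\sigma\,\cV\,\tau\,\cV\,\tau\inv\,\cV\,\sigma\,\cV .
\]
\end{MAIN}

Thus Rosendal's criterion holds with exponent $5$ and a set of at most four elements. In \cite[Section 4]{DHK}, case (3) is split into three families, with exponents $3$, $4+5N$ and $7+5n$. Here $N$ is the number of attached rays and $n$ depends on the neighborhood.

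Two observations account for the brevity of the proof.

\textbf{Approximation by compactly supported maps is a fact about free groups.} In case (3), properness of a map and of its inverse traps a standard free factor between the images of two others. A comparison of generating sets then produces the approximation (Lemma~\ref{lem:algebra}). This replaces the argument with Stallings folds in \cite[Lemma 4.4]{DHK}.

\textbf{Compactly supported cohomology treats loops and ends alike.} In infinite rank, case (3) can fail because of a second end accumulated by loops, or because of a second end accumulated by other ends. These are handled in \cite{DHK} by flux homomorphisms and by an ultranorm, respectively. Either kind of end contributes infinitely many dimensions to $H^1_c(\G;\Q)$, so one dimension count covers both. We need no loop shifts, coranks, automatic continuity or semidirect product decomposition.

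Several ideas below come from earlier work. The plan of approximating by a compactly supported map and conjugating it by a swap is that of \cite[Section 4]{DHK}, which follows \cite[Proposition 3.1]{MR}. Our twists are the word maps of \cite{DHK}, and the device of multiplying a word by an unused letter comes from \cite[Lemma 4.8]{DHK}. The closest precursor of Lemma~\ref{lem:algebra} is \cite[Lemma 3.2]{DHKAut}, which approximates an automorphism of $F_\infty$ on a finite rank free factor; we must also match the complementary factor. The homotopies of Section~\ref{sec:elements} are standard and are used in \cite[Sections 2--3]{AB}. Finally, our length function is the usual measure of how far a commensurated subspace is moved. It is a linear analog of the displacement function of \cite[Section 9.2]{DHK}, a relative of the flux maps for surfaces in \cite{APV,DFV}.

\section*{Outline}
Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:elements} gives convenient representatives of mapping classes and settles cases (1) and (2). In Section~\ref{sec:CB} we prove Theorem~\ref{thm:B}. In Section~\ref{sec:length} we show that all remaining groups are not CB, which completes the proof of Theorem~\ref{thm:A}.

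\section{Preliminaries}\label{sec:prelim}

\subsection{Infinite Graphs and Their Mapping Class Groups}

Throughout, $\G$ is a connected, locally finite, infinite graph, and a \emph{loop} is an edge with equal endpoints. An end lies in $E_\ell(\G)$ if all of its neighborhoods have infinite rank. Such an end exists exactly when $\G$ has infinite rank.

A proper map $f:\G\to\G$ extends continuously to the compact metrizable space $\G\cup E(\G)$. We call $f$ \textbf{pure} if the extension fixes every end. For pure $f$ and compact $K\subset\G$,
\begin{equation}\label{eq:pure}\tag{$*$}
\text{$y$ and $f(y)$ lie in the same component of $\G\setminus K$ for all $y$ outside some compact set.}
\end{equation}
Otherwise a sequence of counterexamples would converge to an end, while their images converge to the same end.

\begin{THM}[{\cite[Theorem 2.7]{ADMQ}; see also \cite[Section 2]{AB}}]\label{thm:class}
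Two such graphs are proper homotopy equivalent if and only if they have equal rank and homeomorphic pairs $(E,E_\ell)$. Each is proper homotopy equivalent to a graph in \textbf{standard form}, namely a tree with loops attached at some of its vertices.
\end{THM}

For a finite subgraph $K$, let $\cV_K$ be the set of classes having a representative that is the identity on $K$ and preserves each component of $\G\setminus K$.

\begin{THM}[{\cite[Section 4]{AB}}]\label{thm:top}
The group $\Map(\G)$ is Polish, and the sets $\cV_K$ form a basis of open neighborhoods of the identity. Conjugation by a proper homotopy equivalence $\G\to\G'$ is an isomorphism of topological groups $\Map(\G)\to\Map(\G')$.
\end{THM}

The subgroup $\PMap(\G)$ is closed, hence Polish, and these isomorphisms preserve purity. We may therefore assume that $\G$ is in standard form, with underlying tree $T$. From now on $\cV_K$ denotes the intersection of the set above with $\PMap(\G)$.

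\subsection{Coarse Boundedness}

A Polish group is \textbf{coarsely bounded} if all of its continuous isometric actions on metric spaces have bounded orbits.

\begin{PROP}[{Rosendal's criterion, \cite[Proposition 2.15]{Ros}}]\label{prop:ros}
A Polish group $G$ is CB if and only if, for each neighborhood $\cV$ of the identity, $G=(\cF\cV)^N$ for some finite $\cF\subset G$ and some $N\ge1$.
\end{PROP}

In particular, a discrete Polish group is CB if and only if it is finite. Also, suppose that $\ell:G\to[0,\infty)$ satisfies $\ell(fg)\le\ell(f)+\ell(g)$ and vanishes on a neighborhood $\cV$ of the identity. Then $\ell\le N\max_{\cF}\ell$ on $(\cF\cV)^N$, so $G$ is not CB if $\ell$ is unbounded.

\section{Elements of $\PMap(\G)$}\label{sec:elements}

\subsection{Tight Maps}

Orient the loops of $\G$ and let $F=\pi_1(\G/T)$ be the free group that they generate. A path between two vertices determines an element of $F$, its \textbf{word}. The path is homotopic rel endpoints, within its own image, to a unique reduced edge path. This reduced path is determined by its endpoints and its word. We write $\bar\gamma$ for the reverse of a path $\gamma$.

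We modify a proper map $f$ in two ways.
\begin{itemize}
\item \textbf{Dragging.} For each vertex $v$ choose a path $\gamma_v$ starting at $f(v)$, so that each compact set meets only finitely many of these paths. Move $f(v)$ along $\gamma_v$. An edge $e$ from $u$ to $v$ is then sent to $\bar\gamma_u f(e)\gamma_v$.
\item \textbf{Tightening.} If $f$ sends vertices to vertices, replace the image of each edge by the corresponding reduced path.
\end{itemize}
During these homotopies the image of $e$ stays in $f(e)\cup\gamma_u\cup\gamma_v$ and in $f(e)$, respectively. Hence both are proper.

\begin{DEF}
A \textbf{tight map} is a pure proper homotopy equivalence that fixes every vertex and sends every edge to a reduced edge path, at constant speed. The product of two tight maps is their tightened composite. The tight maps form a monoid $\cT(\G)$, with a natural homomorphism to $\PMap(\G)$.
\end{DEF}

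\begin{LEM}\label{lem:tight}
\begin{enumerate}[(a)]
\item Every class in $\PMap(\G)$ has a tight representative. For a class in $\cV_K$ with $K$ connected, there is one that fixes $K$ pointwise and maps the closure of each component of $\G\setminus K$ into itself.
\item $\cT(\G)$ is a group.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) Given a representative $f$, let $\gamma_v$ be a shortest path from $f(v)$ to $v$. Let $K$ be any finite connected subgraph. A component of $\G\setminus K$ containing $v$ is joined to $K$ by a single edge of $T$. So if it also contains $f(v)$, it contains $\gamma_v$. By \eqref{eq:pure}, only finitely many $\gamma_v$ meet $K$. We may thus drag along the $\gamma_v$ and tighten. If $f$ is as in the definition of $\cV_K$, then $\gamma_v$ is constant for $v\in K$ and otherwise stays in the component of $v$. This gives the second statement.

(b) Let $f$ be tight, and let $g$ be a tight representative of the inverse class. Let $\gamma_v$ be the track of $v$ under a proper homotopy from $g\circ f$ to the identity. Then $\bar\gamma_u\,g(f(e))\,\gamma_v$ is homotopic to $e$ rel endpoints, for each edge $e$ from $u$ to $v$. So dragging $g$ along the $\gamma_v$ and tightening gives a left inverse of $f$. A monoid in which every element has a left inverse is a group.
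\end{proof}

Let $f$ be tight and let $e$ be an edge of $T$, oriented toward a chosen endpoint $v$. Drag $v$ alone along the closed path $\overline{f(e)}\,e$, and tighten. The result is a tight map in the same class that fixes $e$ and agrees with $f$ on all edges not incident to $v$. We call this \textbf{correcting $e$ at $v$}.

Suppose that $R$ is a ray meeting the rest of $\G$ only at its initial vertex. By \eqref{eq:pure}, a tight map sends all but finitely many edges of $R$ into $R$, and so fixes them. We can therefore \textbf{correct $R$ inward}. That is, starting far out, we correct each edge in turn at its endpoint nearer the initial vertex. No step disturbs the edges farther out.

\begin{PROP}\label{prop:finite}
If $\G$ has finite rank, then $\PMap(\G)$ is discrete. It is finite in cases (1) and (2) of Theorem~\ref{thm:A}.
\end{PROP}

\begin{proof}
A tight map that sends an edge into a subtree fixes that edge. So $\PMap(\G)$ is trivial if $\G$ is a tree. Likewise, if $K$ is a finite connected subgraph containing all loops, then $\cV_K$ is trivial by Lemma~\ref{lem:tight}(a).

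In case (2), Theorem~\ref{thm:class} lets us take $\G$ to be a ray with a loop $a$ at its initial vertex. After we correct the ray inward, a tight map fixes the ray and sends $a$ to $a^{\pm1}$. Hence there are at most two classes.
\end{proof}

\subsection{Twists}

Let $e$ be an oriented edge, and let $\lambda$ be a reduced closed path at its terminal vertex that does not cross $e$. The \textbf{twist} of $e$ by $\lambda$ sends $e$ to $e\lambda$ and fixes all other edges. It is a tight map, whose inverse is the twist of $e$ by $\bar\lambda$.

\section{Graphs of Infinite Rank with CB Pure Mapping Class Groups}\label{sec:CB}

This section proves Theorem~\ref{thm:B}. Let $\G$ be as in case (3), with $E_\ell(\G)=\{\xi\}$. Since $E(\G)$ is compact and metrizable, the other ends form a finite set or a sequence converging to $\xi$. By Theorem~\ref{thm:class} we may use the following model, shown in Figure~\ref{fig:model}. Take a ray with vertices $v_1,v_2,\dots$ and attach a loop $a_i$ at each $v_i$. Then attach a ray $R_j$ at $v_j$ for each $j$ in a set $J$ of positive integers, which may be empty, finite or infinite.

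\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[blue!10] (3.65,-1.35) rectangle (7.3,1.05);
\draw[->] (1,0) -- (7,0) node[above] {$\xi$};
\foreach \x in {1,...,6} {
  \draw (\x,0.25) circle (0.25);
  \fill (\x,0) circle (1.5pt);
  \node at (\x,0.75) {$a_{\x}$};
  \node[below right] at (\x,0) {$v_{\x}$};
}
\foreach \x in {1,2,4,5} {
  \draw[->] (\x,0) -- (\x,-0.85) node[below] {$R_{\x}$};
}
\node at (6.8,-1.05) {$\Lambda_3$};
\end{tikzpicture}
\caption{The model graph, with the tail $\Lambda_3$ shaded.}
\label{fig:model}
\end{figure}

\subsection{Notation}

For $n\ge1$, the \textbf{tail} $\Lambda_n$ is the ray from $v_{n+1}$ to $\xi$, together with the loops and rays attached to it. Put
\[
A_n=\la a_1,\dots,a_n\ra,\qquad B_n=\la a_{n+1},a_{n+2},\dots\ra,
\]
so that $F=A_n*B_n$. A reduced path between vertices of $\Lambda_n$ stays in $\Lambda_n$ if and only if its word lies in $B_n$.

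Let $\cU_n$ be the set of tight maps that fix every edge outside $\Lambda_n$ and map $\Lambda_n$ into itself. It is closed under products. Any finite subgraph $K$ is disjoint from $\Lambda_n$ for large $n$. In that case $\Lambda_n$ lies in one component of $\G\setminus K$, so the elements of $\cU_n$ represent classes in $\cV_K$.

We use two families of tight maps.
\begin{itemize}
\item Let $\Autf(F)=\bigcup_r\Aut(A_r)$, where $\Aut(A_r)$ fixes $a_i$ for $i>r$. Regard $\alpha\in\Autf(F)$ as the tight map that fixes $T$ and sends $a_i$ to the closed path at $v_i$ with word $\alpha(a_i)$. This map applies $\alpha$ to the word of every path between vertices. It lies in $\cU_n$ if $\alpha$ fixes $A_n$ pointwise and preserves $B_n$.

\item Let $\rho_j$ be the first edge of $R_j$, oriented toward $v_j$. Let $w=(w_j)_{j\in J}$ be a tuple in $F$ with only finitely many nontrivial entries. Let $\tau_w$ twist each $\rho_j$ by the closed path at $v_j$ with word $w_j$. This map lies in $\cU_n$ if $w_j=1$ for $j\le n$ and $w_j\in B_n$ for $j>n$.
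\end{itemize}
A reduced path crosses $\rho_j$ only if it has an endpoint in $R_j\setminus\{v_j\}$. So evaluating on each edge gives
\begin{equation}\label{eq:rel}
\tau_w\tau_{w'}=\tau_{ww'},\qquad \alpha\tau_w\alpha\inv=\tau_{\alpha(w)},
\end{equation}
where the operations on tuples are entrywise.

\subsection{Approximation}

\begin{LEM}\label{lem:algebra}
Let $\phi\in\Aut(F)$ and $n\le m\le k$, and suppose that
\[
\phi(B_k)\le B_m\le\phi(B_n).
\]
Then some $\alpha\in\Autf(F)$ agrees with $\phi$ on $A_n$ and satisfies $\alpha(B_n)=\phi(B_n)$.
\end{LEM}

\begin{proof}
Choose $r\ge m$ with $\phi(A_k)\le A_r$, and let
\[
P=\la \phi(a_{n+1}),\dots,\phi(a_k),\ a_{m+1},\dots,a_r\ra\le A_r .
\]
By hypothesis, $\phi(B_n)$ is generated by $\phi(a_{n+1}),\dots,\phi(a_k)$ and $B_m$. Thus $\phi(B_n)=\la P,B_r\ra=P*B_r$, and
\[
F=\phi(A_n)*P*B_r .
\]
The first two factors lie in $A_r$, so killing $B_r$ gives $A_r=\phi(A_n)*P$. The group $P$ is free by the Nielsen--Schreier theorem, and abelianizing shows that its rank is $r-n$. Let $\alpha\in\Aut(A_r)$ agree with $\phi$ on $A_n$ and send $a_{n+1},\dots,a_r$ to a basis of $P$. Then $\alpha(B_n)=P*B_r=\phi(B_n)$.
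\end{proof}

\begin{LEM}\label{lem:approx}
For each $n\ge1$, every class in $\PMap(\G)$ has a representative $\tau_w\alpha h$ with $\alpha\in\Autf(F)$ and $h\in\cU_n$.
\end{LEM}

\begin{proof}
Let $f$ be a tight representative and let $g$ be its inverse in $\cT(\G)$. By \eqref{eq:pure} we can choose $m\ge n$ with $g(\Lambda_m)\subset\Lambda_n$, and then $k\ge m$ with $f(\Lambda_k)\subset\Lambda_m$. Take $x=v_{k+1}$ as basepoint, and identify $\pi_1(\G,x)$ with $F$ by taking words. The automorphism $\phi=f_*$ has inverse $g_*$, so $\phi(B_k)\le B_m$ and $\phi\inv(B_m)\le B_n$. Let $\alpha$ be given by Lemma~\ref{lem:algebra}.

Next we adjust $f$ on the part of $T$ outside $\Lambda_k$. Correct each ray $R_j$ with $j\le k$ inward, stopping short of its first edge $\rho_j$. Then correct $[v_i,v_{i+1}]$ at $v_i$ for $i=k,k-1,\dots,1$, in this order. Now $f$ fixes every edge of $T$ outside $\Lambda_k$, except possibly the $\rho_j$. No vertex of $\Lambda_k$ was dragged, so $f|_{\Lambda_k}$ and $\phi$ are unchanged. For $j\in J$, let $w_j$ be the word of $f(\rho_j)$ if $j\le k$, and let $w_j=1$ if $j>k$. Put
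\[
h=\alpha\inv\tau_w\inv f .
\]

By the choice of $w$, the map $h$ fixes every edge of $T$ outside $\Lambda_k$. For any other edge $e$, the reduced path $f(e)$ crosses no $\rho_j$ with $j\le k$. So the word of $h(e)$ is obtained by applying $\alpha\inv$ to the word of $f(e)$. There are two cases.
\begin{itemize}
\item Suppose $e=a_i$ with $i\le k$. Since $f$ fixes the segment $[v_i,x]$, the word of $h(e)$ is $\alpha\inv\phi(a_i)$. This equals $a_i$ if $i\le n$, and lies in $B_n$ if $i>n$.
\item Suppose $e\subset\Lambda_k$. The word of $f(e)$ lies in $B_m\le\phi(B_n)=\alpha(B_n)$, so the word of $h(e)$ lies in $B_n$.
\end{itemize}
Thus $h$ fixes all edges outside $\Lambda_n$, and sends each edge of $\Lambda_n$ to a reduced path with word in $B_n$. Hence $h\in\cU_n$.
\end{proof}

\subsection{Verifying Rosendal's Criterion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $n$ so that the elements of $\cU=\cU_n$ represent classes in $\cV$. For $p\ge0$ and $q\ge p+n$, let $s_{p,q}\in\Autf(F)$ be the involution that exchanges $a_{p+i}$ with $a_{q+i}$ for $1\le i\le n$. Note that $s_{n,q}\in\cU$. Let $z$ be the tuple with $z_j=a_{n+j}$ for $j\le n$ and $z_j=1$ for $j>n$. Put
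\[
\sigma=s_{0,n},\qquad \tau=\tau_z .
\]
By Lemma~\ref{lem:approx}, it suffices to show that each $\tau_w\alpha$ lies in $\cU\sigma\,\cU\tau\,\cU\tau\inv\cU\sigma\,\cU$.

Choose $r\ge2n$ so that $\alpha\in\Aut(A_r)$ and every $w_j$ lies in $A_r$. Let
\[
s=s_{0,r}=s_{n,r}\,\sigma\,s_{n,r}\in\cU\sigma\,\cU .
\]
The map $\alpha$ fixes $s(A_n)=\la a_{r+1},\dots,a_{r+n}\ra$ pointwise and preserves $s(B_n)=A_r*B_{r+n}$. Therefore $s\alpha s\in\cU$. Also, every entry of $s(w)$ lies in $s(A_r)\le B_n\cap A_{r+n}$. Write $s(w)=uu'$, where $u$ is supported on the indices $j\le n$ and $u'$ on the indices $j>n$. Then $\tau_{u'}\in\cU$, and \eqref{eq:rel} gives
\[
s\,(\tau_w\alpha)\,s=\tau_u\,\tau_{u'}\,(s\alpha s)\in\tau_u\,\cU .
\]
It remains to show that $\tau_u\in\cU\tau\,\cU\tau\inv\cU$.

Let $\pi=s_{n,r+n}\in\cU$ and $c=\pi(z)$, so that $\tau_c=\pi\tau\pi$. The nontrivial entries $c_j=a_{r+n+j}$ of $c$ are distinct letters that occur in no entry of $u$. Hence there is $\beta\in\Autf(F)$ that sends each of these letters $c_j$ to $u_jc_j$ and fixes all other letters. Since $u_j\in B_n$, both $\beta$ and $\beta\inv$ lie in $\cU$. By \eqref{eq:rel},
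\[
\tau_u=\tau_{uc}\,\tau_c\inv=\beta\,\tau_c\,\beta\inv\,\tau_c\inv
=(\beta\pi)\,\tau\,(\pi\beta\inv\pi)\,\tau\inv\,\pi\ \in\ \cU\tau\,\cU\tau\inv\cU. \qedhere
\]
\end{proof}

\begin{RMK}
One may also ask, in the definition of $\cV_K$, for an inverse and homotopies that respect $K$ and its complementary components. The proof is unaffected. Indeed, let $h\in\cU_n$. Then $h_*\in\Aut(\pi_1(\G,v_{n+1}))$ fixes $A_n$ pointwise and maps $B_n$ into itself. Killing $A_n$ shows that $h_*(B_n)=B_n$. So $h$ permutes the homotopy classes of paths in $\Lambda_n$ between any two given vertices, and $h\inv\in\cU_n$. The homotopies that tighten $h\circ h\inv$ and $h\inv\circ h$ take place inside $\Lambda_n$.
\end{RMK}

\section{Length Functions: The Remaining Graphs}\label{sec:length}

\begin{THM}\label{thm:notCB}
If $\G$ satisfies none of the conditions (1)--(3) of Theorem~\ref{thm:A}, then $\PMap(\G)$ is not CB.
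\end{THM}

\subsection{Compactly Supported Cohomology}

Let $H=H^1_c(\G;\Q)$ be the space of finitely supported $1$-cochains, modulo coboundaries of finitely supported $0$-cochains. It is spanned by the classes $[e]$ dual to the oriented edges, where $[\bar e]=-[e]$. A tight map $f$ acts on $H$ by
\[
f^*[e]=\sum_{e'}\la f(e'),e\ra\,[e'],
\]
where $\la\gamma,e\ra$ is the signed number of times that $\gamma$ crosses $e$, and each edge $e'$ is taken with one orientation. Compactly supported cohomology is a functor on the proper homotopy category (see, e.g., \cite[Chapter 12]{Geo}). So $f^*$ depends only on the class of $f$, and $(fg)^*=g^*f^*$.

By a \textbf{cycle} we mean a loop or a bi-infinite line in $T$. Summing cochains along a cycle kills coboundaries, and so defines a linear functional on $H$. Its value on $[e]$ is $\pm1$ if $e$ belongs to the cycle, and $0$ otherwise.

Let $a$ be a loop and let $e$ be any other edge. Orient $e$ so that the path in $T$ from its terminal vertex to $a$ does not cross $e$. Let $t_{e,a}$ be the twist of $e$ by the closed path that follows this path, goes once around $a$, and returns. This closed path has crossing number $1$ with $a$, and $0$ with every other edge. Hence
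\begin{equation}\label{eq:twist}
t_{e,a}^*[a]=[a]+[e],\qquad t_{e,a}^*[e']=[e']\quad\text{for every edge $e'$ other than $a$}.
\end{equation}

\subsection{Graphs of Finite Rank}

\begin{proof}[Proof of Theorem~\ref{thm:notCB} in finite rank]
Since (1) fails, $\G$ has a loop $a$. Since (2) fails, it has a second loop or at least two ends, and hence a cycle other than $a$. Let $e$ be an edge of that cycle, so that $[e]\ne0$. By \eqref{eq:twist}, $(t_{e,a}^N)^*[a]=[a]+N[e]$ for all $N\ge1$, so $\PMap(\G)$ is infinite. It is discrete by Proposition~\ref{prop:finite}, and therefore not CB.
\end{proof}

\subsection{Graphs of Infinite Rank}

\begin{proof}[Proof of Theorem~\ref{thm:notCB} in infinite rank]
Pick $\xi\in E_\ell(\G)$. Since (3) fails, there is an end $\eta\ne\xi$ that either lies in $E_\ell(\G)$ or is not isolated in $E(\G)$. Delete the interior of an edge $e_0$ of $T$ that separates $\xi$ from $\eta$, and let $X$ be the resulting component on the side of $\eta$. Then infinitely many loops lie outside $X$, while $X$ has infinitely many loops or infinitely many ends.

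Let $W\le H$ be the span of the classes $[e]$ of the edges not in $X$. For $f\in\PMap(\G)$ define
\[
\ell(f)=\dim\,(W+f^*W)/W .
\]

\emph{The function $\ell$ is finite and vanishes on $\cV_{e_0}$.} Take a tight representative $f$, and let $e$ be an edge not in $X$. If $f(X)$ does not cross $e$, then $f^*[e]\in W$. By \eqref{eq:pure} with $K=e_0$, this holds for all but finitely many such $e$. For a class in $\cV_{e_0}$, Lemma~\ref{lem:tight}(a) lets us assume $f(X)\subset X$, and then it holds for all of them.

\emph{The function $\ell$ is subadditive.} Choose subspaces $D_f$ and $D_g$, of dimensions $\ell(f)$ and $\ell(g)$, with $f^*W\le W+D_f$ and $g^*W\le W+D_g$. Then $g^*f^*W\le W+D_g+g^*D_f$, so $\ell(fg)\le\ell(f)+\ell(g)$.

\emph{The function $\ell$ is unbounded.} Given $k$, choose cycles $z_1,\dots,z_k$ in $X$ and edges $e_1,\dots,e_k$ so that $e_i$ belongs to $z_j$ exactly when $i=j$. If $X$ has infinitely many loops, take $k$ of them. Otherwise take lines from one end of $X$ to $k$ other ends, with $e_i$ far out toward the $i$th. The functionals given by the $z_i$ vanish on $W$, so $[e_1],\dots,[e_k]$ are linearly independent modulo $W$. Now choose distinct loops $a_1,\dots,a_k$ outside $X$, and let $t=t_{e_1,a_1}\cdots t_{e_k,a_k}$. No $e_i$ is one of the $a_j$, so \eqref{eq:twist} gives
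\[
t^*[a_i]=[a_i]+[e_i]\qquad(1\le i\le k).
\]
Since each $[a_i]$ lies in $W$, we get $\ell(t)\ge k$.

As noted after Proposition~\ref{prop:ros}, these three properties show that $\PMap(\G)$ is not CB.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In cases (1) and (2), the group is finite by Proposition~\ref{prop:finite}, and hence CB. In case (3), Theorem~\ref{thm:B} gives $\PMap(\G)=(\cF\cV)^5$ with $\cF=\{1,\sigma,\tau,\tau\inv\}$, so the group is CB by Proposition~\ref{prop:ros}. Theorem~\ref{thm:notCB} is the converse.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB} Y.~Algom-Kfir and M.~Bestvina, \emph{Groups of proper homotopy equivalences of graphs and Nielsen realization}, arXiv:2109.06908.

\bibitem{APV} J.~Aramayona, P.~Patel and N.~G.~Vlamis, \emph{The first integral cohomology of pure mapping class groups}, Int. Math. Res. Not. IMRN (2020), no.~22, 8973--8996.

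\bibitem{ADMQ} R.~Ayala, E.~Dominguez, A.~M\'arquez and A.~Quintero, \emph{Proper homotopy classification of graphs}, Bull. London Math. Soc. \textbf{22} (1990), 417--421.

\bibitem{DHK} G.~Domat, H.~Hoganson and S.~Kwak, \emph{Coarse geometry of pure mapping class groups of infinite graphs}, Adv. Math. \textbf{413} (2023), 108836. Numbering refers to arXiv:2201.02559.

\bibitem{DHKAut} G.~Domat, H.~Hoganson and S.~Kwak, \emph{The automorphism group of the infinite-rank free group is coarsely bounded}, arXiv:2207.12518.

\bibitem{DFV} M.~G.~Durham, F.~Fanoni and N.~G.~Vlamis, \emph{Graphs of curves on infinite-type surfaces with mapping class group actions}, Ann. Inst. Fourier (Grenoble) \textbf{68} (2018), 2581--2612.

\bibitem{Geo} R.~Geoghegan, \emph{Topological Methods in Group Theory}, Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem{MR} K.~Mann and K.~Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. \textbf{27} (2023), 2237--2296.

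\bibitem{Ros} C.~Rosendal, \emph{Coarse Geometry of Topological Groups}, Cambridge Tracts in Mathematics 223, Cambridge University Press, 2022.

\end{thebibliography}

\end{document}
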